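\documentclass[11pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}

\newcommand{\proof}{\textbf{Proof. }}
\newcommand{\proofend}{\hfill $\Box$\medskip}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{\large Expansive 3-isometries without Wold decomposition}}

\vspace{1cm}

\begin{center}
\parbox{12cm}{\small
Let $T$ be an expansive $m$-concave operator on a Hilbert space. Shimorin asked in 2001 whether $T$ must admit a Wold decomposition. The answer is known to be positive for $m \leq 2$ and negative for $m \geq 4$. We settle the remaining case by constructing an analytic expansive $3$-isometry that is not generated by its wandering subspace. The operator $T^*T-1$ can be chosen in all Schatten classes $\mathcal S_p$ with $p>1$, but not in the trace class. We also determine exactly how much growth of the differences $\|T^{k+1}x\|^2-\|T^kx\|^2$ can be allowed in the wandering subspace theorem of Richter \cite{R}.
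}
\end{center}

\vspace{.5cm}

\centerline{\textbf{\S1 \, Introduction}}

\vspace{.5cm}

The two summands in the Wold decomposition of an isometry make sense for every left invertible operator $T \in L(H)$ on a complex Hilbert space. They are
\[
H_\infty=\bigcap_{k=0}^\infty T^kH \quad {\rm and} \quad [W(T)]=\bigvee_{k=0}^\infty T^kW(T),
\]
where $W(T)=H\ominus TH$ is the {\it wandering subspace}. One says that $T$ admits a {\it Wold decomposition} if $H$ is the orthogonal sum of these spaces and $T|H_\infty$ is unitary. If $T$ is {\it analytic}, that is, if $H_\infty=\{0\}$, this just means that $[W(T)]=H$. The purpose of this paper is to show that the decomposition can fail for expansive $3$-isometries, and to find out how close to an isometry such a failure can occur.

For an integer $m \geq 1$, put
\[
\beta_m(T)=\sum_{j=0}^m(-1)^{m-j}\binom{m}{j}T^{*j}T^j .
\]
The operator $T$ is {\it expansive} (or norm-increasing) if $\beta_1(T)\geq 0$, {\it $m$-concave} if $\beta_m(T)\leq 0$, and an {\it $m$-isometry} if $\beta_m(T)=0$. In his work on the Dirichlet shift, Richter \cite{R} proved that analytic $2$-concave operators are generated by their wandering subspaces. Shimorin \cite{Sh} (Theorem 3.6) obtained a Wold decomposition for all $2$-concave operators. These operators are automatically expansive, and he asked (\cite{Sh}, p.~185) whether every expansive $m$-concave operator admits a Wold decomposition.

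Positive answers under additional operator inequalities were given in \cite{Sh} and by Ghara, Gupta and Reza \cite{GGR}. Anand, Chavan and Trivedi \cite{ACT} found analytic $3$-isometries with $[W(T)]\neq H$ which are expansive on a hyperplane, but not on $H$. Recently Kujur \cite{K} answered the question negatively for $m\geq 4$, using weighted shifts on a rootless directed tree introduced by Chavan and Trivedi. He also proved that every expansive $3$-concave weighted shift on a directed tree does admit a Wold decomposition. In particular, a $3$-isometric counterexample of this form, as announced in the preprint \cite{CT}, cannot exist. To our knowledge the case $m=3$ has remained open.

We show that there is an analytic expansive $3$-isometry with $[W(T)]\neq H$ (Theorem \ref{main}). Hence Shimorin's question has a positive answer precisely for $m\leq 2$. The example can be chosen such that $T^*T-1$ lies in every Schatten class $\mathcal S_p$ with $p>1$, while no example exists with $T^*T-1$ of trace class.

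With $D=(T^*T-1)^{1/2}$, an expansive operator is $2$-concave if and only if $\|DT^kx\|\leq\|Dx\|$ for all $x$ and $k$. Given numbers $1<s_1\leq s_2\leq\ldots$, we prove that the weaker condition
\begin{equation}\label{growth}
\|DT^kx\|\leq s_k\|Dx\| \quad\quad (x\in H,\ k\geq 1)
\end{equation}
forces a Wold decomposition if and only if
\[
\sum_{k=1}^\infty\frac{1}{ks_k}=\infty .
\]
If the series converges, then there is even a $3$-concave counterexample. The closest earlier result is due to Olofsson \cite{O}. It says that an analytic expansive operator is generated by $W(T)$ if $\|T^kx\|^2\leq c\|x\|^2+c_k\|Dx\|^2$ with $\sum 1/c_k=\infty$. For $s_k=(\log(k+2))^\gamma$, this covers the range $\gamma\leq 1/2$, whereas the exact range is $\gamma\leq 1$.

Our tool is the analytic model built from the left inverse $L=(T^*T)^{-1}T^*$. Eschmeier and Langend\"orfer \cite{EL} developed it to obtain Wold decompositions of commuting tuples, and for single operators it goes back to \cite{Sh}. In \cite{EL} an operator identity is used to compute the Taylor coefficients and the norm in the model space. We proceed in the opposite direction. We prescribe $L$, $W(T)$ and the norm in such a way that the identity $\beta_3(T)=0$ is built in, and then exhibit a non-zero bounded linear form that vanishes on all polynomials.

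\vspace{1cm}

\centerline{\textbf{\S2 \, Models of expansive operators}}

\vspace{.5cm}

We write $\mathbb N=\{0,1,2,\ldots\}$. Let $T\in L(H)$ be expansive, and let $L$ and $D$ be as above. Then $LT=1$, $LL^*=(T^*T)^{-1}\leq 1$, and $P=1-TL$ is the orthogonal projection onto $W(T)$. Summing a telescoping series gives
\begin{equation}\label{taylor}
1-T^kL^k=\sum_{j=0}^{k-1}T^jPL^j \quad\quad (k\geq 1).
\end{equation}
The model map of \cite{EL} (Theorem 2) sends $x\in H$ to the $W(T)$-valued function
\[
(Vx)(z)=P(1-zL)^{-1}x=\sum_{k=0}^\infty (PL^kx)z^k \quad\quad (|z|<1).
\]
From (\ref{taylor}) and $PL^kT^{k+1}=0$ one sees that $\Ker V=H_\infty$. The orthogonal decomposition $x=Px+TLx$ gives $\|x\|^2=\|Px\|^2+\|DLx\|^2+\|Lx\|^2$. By iteration one obtains Richter's identity \cite{R}
\begin{equation}\label{norm}
\|x\|^2-\|L^kx\|^2=\sum_{j=0}^{k-1}\|PL^jx\|^2+\sum_{j=1}^{k}\|DL^jx\|^2 .
\end{equation}

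The following facts about $H_\infty$ are known (cf.\ \cite{Sh}).

\begin{lem}\label{unitary}
Let $T\in L(H)$ be expansive. If $T|H_\infty$ is isometric, then $H_\infty$ reduces $T$ to a unitary operator and is orthogonal to $[W(T)]$. This is the case whenever $T$ is $m$-concave for some $m\geq1$.
\end{lem}

\proof
Since $T$ is bounded below, $H_\infty$ is closed and $T$ maps it bijectively onto itself. If $T|H_\infty$ is isometric, then $D=0$ on $H_\infty$, and hence $T^*H_\infty=T^*TH_\infty=H_\infty$. Thus $H_\infty^\perp$ is an invariant subspace, and it contains $W(T)$.

Let $T$ be $m$-concave and $x\in H_\infty$. The sequence $\|(T|H_\infty)^kx\|^2$ $(k\in\mathbb Z)$ is non-negative and non-decreasing. So its forward differences of each order $j\geq1$ tend to $0$ as $k\to-\infty$. If the differences of some order $j\geq 2$ are non-positive, then those of order $j-1$ are non-increasing and therefore non-positive too. Starting with $j=m$, we find that the sequence is constant.
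\proofend

We first prove two sufficient conditions for a Wold decomposition. Both will turn out to be sharp. The first proof refines the argument of \cite{R} and \cite{O}. Instead of estimating the norm of $T^kL^kx$, we only pair this vector with $x$.

\begin{thm}\label{positive}
Let $1\leq s_1\leq s_2\leq\ldots$ be numbers with $\sum_{k\geq1} 1/(ks_k)=\infty$. Then each expansive operator satisfying {\rm (\ref{growth})} admits a Wold decomposition.
\end{thm}

\proof
Since $T^*-L=D^2L$, we have
\[
T^{*k}-L^k=\sum_{j=1}^kT^{*(k-j)}(T^*-L)L^{j-1}=\sum_{j=1}^kT^{*(k-j)}D^2L^j .
\]
Let $x$ belong to $[W(T)]^\perp$ or to $H_\infty$. In both cases (\ref{taylor}) shows that $\|x\|^2=\langle T^kL^kx,x\rangle=\langle L^kx,T^{*k}x\rangle$. With $d_j=\|DL^jx\|$, it follows that
\[
\|x\|^2-\|L^kx\|^2=\sum_{j=1}^k\langle DT^{k-j}L^kx,DL^jx\rangle\leq s_kd_k\sum_{j=1}^kd_j .
\]
By the inequalities of Cauchy--Schwarz and Hardy, and by (\ref{norm}),
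\[
\sum_{k=1}^\infty\frac{\|x\|^2-\|L^kx\|^2}{ks_k}\leq\sum_{k=1}^\infty d_k\,\frac{d_1+\ldots+d_k}{k}\leq 2\sum_{k=1}^\infty d_k^2\leq 2\|x\|^2 .
\]
The numerators on the left are non-negative and non-decreasing in $k$, so they all vanish. Now (\ref{norm}) gives $Vx=0$ and $DLx=0$. Thus $[W(T)]^\perp\subset H_\infty$, and $D$ vanishes on $LH_\infty=H_\infty$. It remains to apply Lemma \ref{unitary}.
\proofend

The second condition is related to the density of polynomials in de Branges--Rovnyak spaces of finite rank (see \cite{AM}). As we know no reference for the trace class case, we give a proof.

\begin{thm}\label{trace}
Let $T\in L(H)$ be expansive and $m$-concave for some $m\geq 1$. If $T^*T-1$ is of trace class, then $T$ admits a Wold decomposition.
\end{thm}

\proof
By Lemma \ref{unitary} we may suppose that $T$ is analytic. For an expansive operator $R$ between Hilbert spaces with $R^*R-1$ of trace class, put $\mu(R)=\log\det(R^*R)$. Then $0\leq\mu(R)\leq\tr(R^*R-1)$, and $\mu(R)=0$ only if $R$ is isometric. If $R_1,R_2$ are two such operators and $R_1$ is invertible, then $\mu(R_2R_1)=\mu(R_2)+\mu(R_1)$. This follows from the polar decomposition of $R_1$ and the multiplicativity of the determinant.

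The orthogonal projections $Q_j$ onto $T^jH$ decrease strongly to $0$. Factoring $T^k$ into the invertible maps $T:T^jH\to T^{j+1}H$, we obtain
\[
\mu(T^k)\leq\sum_{j=0}^{k-1}\tr(Q_jD^2Q_j)=o(k)\quad\quad(k\to\infty).
\]
The space $[W(T)]$ is invariant for $T$ and $L$. So $N=[W(T)]^\perp$ is invariant for $T^*$ and $L^*$. Since $T^*L^*=1$ and $L^*T^*=1-P$, the contraction $L^*|N$ is the inverse of $T^*|N$. Hence the compression $R=P_NT|N$ is invertible and expansive. From $R^k=P_NT^k|N$ we get
\[
0\leq R^{*k}R^k-1\leq P_N(T^{*k}T^k-1)|N .
\]
By the min-max principle, $k\mu(R)=\mu(R^k)\leq\mu(T^k)=o(k)$. Thus $R$ is unitary, and so is $L^*|N$. Since $LL^*=(T^*T)^{-1}\leq 1$, it follows that $(T^*T)^{-1}x=x$, and hence $L^*x=Tx$, for $x\in N$. But then $TN=N$ and $N\subset H_\infty=\{0\}$.
\proofend

If $L^kx\to0$, then (\ref{norm}) expresses $\|x\|$ through the Taylor coefficients $PL^kx$ of $Vx$ and the vectors $DL^kx$. We now take two such sequences as the given data. Let $K,\mathcal E$ be Hilbert spaces, and let $S\in L(K)$ and $A\in L(\mathcal E,K)$. We denote by $H(S,A)$ the space of all pairs $h=(\xi,y)\in\ell^2(\mathbb N,\mathcal E)\oplus\ell^2(\mathbb N,K)$ with
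\begin{equation}\label{recursion}
y_k=Sy_{k+1}+A\xi_k\quad\quad(k\in\mathbb N),
\end{equation}
and we give it the norm
\[
\|h\|^2=\sum_{k=0}^\infty\|\xi_k\|^2+\sum_{k=1}^\infty\|y_k\|^2 .
\]
The term $\|y_0\|^2$ is omitted on purpose. By (\ref{recursion}), the map $\Gamma:H(S,A)\to K$, $\Gamma h=y_0$, has norm at most $\|S\|+\|A\|$. So our norm is equivalent to the one inherited from the direct sum, and $H(S,A)$ is a Hilbert space. Define an operator $T=T(S,A)$ on $H(S,A)$ by
\[
T(\xi,y)=\big((0,\xi_0,\xi_1,\ldots),(Sy_0,y_0,y_1,\ldots)\big).
\]

\begin{lem}\label{model}
The operator $T=T(S,A)$ is bounded and expansive, and it has the following properties.
\begin{enumerate}
\item[(i)] $T^*T-1=\Gamma^*\Gamma$ and $\beta_{m+1}(T)=\Gamma^*\beta_m(S)\Gamma$ for $m\geq1$.
\item[(ii)] $\|DT^kh\|\leq\|S^k\|\,\|Dh\|$ for $h\in H(S,A)$ and $k\geq 1$.
\item[(iii)] Each space $T^kW(T)$ consists of pairs of finitely supported sequences.
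\item[(iv)] If $S$ is $2$-concave, then $T$ is analytic.
\end{enumerate}
\end{lem}

\proof
The definitions give $\|Th\|^2=\|h\|^2+\|\Gamma h\|^2$ and $\Gamma T=S\Gamma$. Together with the recursion $\beta_{m+1}(T)=T^*\beta_m(T)T-\beta_m(T)$, this proves (i) and (ii).

For $\zeta\in\mathcal E$, put $J\zeta=((\zeta,0,0,\ldots),(A\zeta,0,0,\ldots))$. Then $J:\mathcal E\to H(S,A)$ is an isometry whose range is orthogonal to the range of $T$. If $B$ denotes the backward shift acting on both sequences, then $h=J\xi_0+TBh$ by (\ref{recursion}). Therefore
\[
W(T)=J\mathcal E,\quad\quad L=B,\quad\quad (Vh)(z)=\sum_{k=0}^\infty(J\xi_k)z^k .
\]
In particular, (iii) holds. If $h\in H_\infty=\Ker V$, then $\xi=0$ and $y_k=Sy_{k+1}$ for all $k$. For $2$-concave $S$, the sequence $(\|y_k\|^2)_{k\in\mathbb N}$ is then concave and non-negative, hence non-decreasing. Since it is summable, $h=0$.
\proofend

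Linear forms that annihilate $[W(T)]$ arise from approximate orbits of $S^*$.

\begin{lem}\label{form}
Let $p_k\in\Ker A^*$ $(k\in\mathbb N)$ be vectors with $\sum_k\|p_{k+1}-S^*p_k\|^2<\infty$. Then
\[
\varphi(\xi,y)=\lim_{k\to\infty}\langle y_k,p_k\rangle
\]
defines a bounded linear form on $H(S,A)$ which vanishes on $[W(T)]$.
\end{lem}

\proof
By (\ref{recursion}) we have $\langle y_k,p_k\rangle=\langle y_{k+1},S^*p_k\rangle$. Hence the limit exists and equals
\[
\langle y_0,p_0\rangle+\sum_{k=0}^\infty\langle y_{k+1},p_{k+1}-S^*p_k\rangle .
\]
This formula shows that $\varphi$ is bounded. By Lemma \ref{model} (iii), it vanishes on each space $T^kW(T)$.
\proofend

\vspace{1cm}

\centerline{\textbf{\S3 \, Failure of Wold decompositions}}

\vspace{.5cm}

Let $K$ be a Hilbert space with an orthonormal basis consisting of vectors $e_n$ $(n\in\mathbb Z)$ and $f_{n,j}$ $(n,j\in\mathbb Z,\ j\leq n)$. Let $(\rho_n)_{n\in\mathbb Z}$ and $(\sigma_n)_{n\in\mathbb Z}$ be bounded sequences of non-negative numbers with $\sigma_n>0$ for $n\geq0$. We define $S\in L(K)$ by
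\[
Se_{n+1}=\rho_ne_n+\sigma_nf_{n,n},\quad\quad Sf_{n,j}=f_{n,j-1}.
\]
The images of different basis vectors are orthogonal, and
\[
S^*e_n=\rho_ne_{n+1},\quad S^*f_{n,n}=\sigma_ne_{n+1},\quad S^*f_{n,j}=f_{n,j+1}\quad(j<n).
\]
If $K_j$ is the closed linear span of $e_j$ and the vectors $f_{n,j}$ $(n\geq j)$, then $K=\bigoplus_{j\in\mathbb Z}K_j$ and $SK_{j+1}\subset K_j$.

The operator $S$ is a weighted shift on the rootless quasi-Brownian tree used in \cite{CT}. For $\rho_n=\sigma_n=1$, it is the tensor product of the bilateral shift with a Brownian shift of Agler and Stankus \cite{AS}. Here $S$ is only an auxiliary operator. Our examples are of the form $T(S,A)$.

\begin{lem}\label{orbit}
Let $b_k$ $(k\in\mathbb N)$ be positive numbers such that
\begin{equation}\label{summable}
\sum_{k=0}^\infty\frac{a_k^2}{k+1}<\infty,\quad\mbox{where}\quad a_k=\frac{b_{k+1}-\rho_kb_k}{\sigma_k}.
\end{equation}
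Then there are vectors $p_k\in K_k$ $(k\in\mathbb N)$ with $\sum_k\|p_{k+1}-S^*p_k\|^2<\infty$ and
\[
\langle S^{l-k}e_l,p_k\rangle=b_l\quad\quad(0\leq k\leq l\leq 2k+2).
\]
\end{lem}

\proof
Put $\chi_{k,n}=\min(1,\frac{2k+2}{n+1})$ and
\[
p_k=b_ke_k+\sum_{n\geq k}\chi_{k,n}a_nf_{n,k}.
\]
The series converges by (\ref{summable}). We have $\rho_kb_k+\sigma_ka_k=b_{k+1}$, and $\chi_{k,n}=\chi_{k+1,n}=1$ for $n\leq 2k+1$. Hence
\[
u_k=p_{k+1}-S^*p_k=\sum_{n\geq 2k+2}(\chi_{k+1,n}-\chi_{k,n})a_nf_{n,k+1}.
\]
Since $0\leq\chi_{k+1,n}-\chi_{k,n}\leq 2/(n+1)$, and since each $n$ occurs for at most $n$ values of $k$, we obtain $\sum_k\|u_k\|^2\leq4\sum_n a_n^2/(n+1)<\infty$.

Let $k\leq j<l\leq 2k+2$. The vector $S^{l-j-1}e_l$ is a linear combination of $e_{j+1}$ and vectors $f_{n,j+1}$ with $n<l\leq 2j+2$. So it is orthogonal to $u_j$, and
\[
\langle S^{l-j}e_l,p_j\rangle=\langle S^{l-j-1}e_l,p_{j+1}\rangle .
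\]
Applying this for $j=k,\ldots,l-1$ gives $\langle S^{l-k}e_l,p_k\rangle=\langle e_l,p_l\rangle=b_l$.
\proofend

Next we choose $A$. Fix numbers $b_k$ as in Lemma \ref{orbit} and integers $0=k_0<k_1<\ldots$ with $k_{i+1}\leq 2k_i+2$. Define vectors $v_k\in K_k$ and $w_i\in K_{k_i}$ by $v_0=e_0/b_0$ and
\[
v_k=\frac{S^{l-k}e_l}{b_l}\quad(k_i<k\leq l=k_{i+1}),\quad\quad w_i=v_{k_i}-Sv_{k_i+1}\quad(i\in\mathbb N).
\]
In the simplest case $k_i=i$, we have $v_k=e_k/b_k$ for all $k$. Let $(\varepsilon_i)$ be the standard basis of $\mathcal E=\ell^2(\mathbb N)$.

\begin{lem}\label{failure}
Suppose that {\rm (\ref{summable})} holds and that $\sum_k\|v_k\|^2<\infty$. Let $(\tau_i)$ be a square summable sequence of positive numbers with $\sup_i\|w_i\|/\tau_i<\infty$. Then $A\varepsilon_i=w_i/\tau_i$ defines an operator $A\in L(\mathcal E,K)$, and $T=T(S,A)$ satisfies $[W(T)]\neq H(S,A)$.
\end{lem}

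\proof
The vectors $w_i$ are pairwise orthogonal, so $A$ is bounded. The vectors $p_k$ from Lemma \ref{orbit} satisfy
\[
\langle v_k,p_k\rangle=1\quad(k\in\mathbb N),\quad\quad\langle Sv_{k_i+1},p_{k_i}\rangle=1\quad(i\in\mathbb N).
\]
Thus $w_i\perp p_{k_i}$. For $k\neq k_i$, we have $w_i\perp p_k$ because $K_{k_i}\perp K_k$. Hence $A^*p_k=0$ for all $k$, and Lemma \ref{form} applies.

Put $\xi_{k_i}=\tau_i\varepsilon_i$, and put $\xi_k=0$ for all other indices $k$. For these other indices we have $v_k=Sv_{k+1}$. So $(\xi,v)$ satisfies (\ref{recursion}) and belongs to $H(S,A)$. Since $\varphi(\xi,v)=1$, it does not belong to $[W(T)]$.
\proofend

We can now answer Shimorin's question.

\begin{thm}\label{main}
There is an analytic expansive $3$-isometry $T$ on a separable Hilbert space $H$ such that $[W(T)]\neq H$.
\end{thm}

\proof
Let $\rho_n=\sigma_n=1$ for all $n\in\mathbb Z$. Then $Q=S^*S-1$ is the orthogonal projection onto the closed span of the vectors $e_n$. Since $QSe_{n+1}=e_n$ and $QSf_{n,j}=0$, we have $S^*QS=Q$. Thus $S$ is a $2$-isometry. By Lemma \ref{model}, the operator $T(S,A)$ is an analytic expansive $3$-isometry for every choice of $A$.

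Take $b_k=(k+1)^{3/4}$, $k_i=i$ and $\tau_i=1/b_i$. Then $0\leq a_k\leq(k+1)^{-1/4}$, so (\ref{summable}) holds. Furthermore, $\|v_k\|^2=\tau_k^2=(k+1)^{-3/2}$ is summable and $\|w_i\|\leq(1+\|S\|)\tau_i$. The assertion follows from Lemma \ref{failure}.
\proofend

A $3$-isometry is an $m$-isometry for every $m\geq3$. Together with the classical Wold theorem and the result of Shimorin on $2$-concave operators, this gives the complete answer.

\begin{cor}
Let $m\geq1$. All expansive $m$-concave operators admit a Wold decomposition if and only if $m\leq2$. The same is true for expansive $m$-isometries.
\end{cor}

With a sparser sequence $(k_i)$ we can show that the trace class in Theorem \ref{trace} cannot be replaced by any larger Schatten class. We write $\|\cdot\|_p$ for the norm of $\mathcal S_p$.

\begin{thm}\label{schatten}
The operator in Theorem \ref{main} can be chosen such that $T^*T-1\in\mathcal S_p$ for all $p>1$. For any given $p>1$, one can in addition make $\|T^*T-1\|_p$ arbitrarily small.
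\end{thm}

\proof
We keep the $2$-isometry $S$ from the preceding proof. It satisfies
\[
S^je_l=e_{l-j}+\sum_{n=l-j}^{l-1}f_{n,l-j},\quad\quad\|S^je_l\|^2=j+1 .
\]
By Lemma \ref{unitary}, the space $K_\infty=\bigcap_rS^rK$ lies in $\Ker Q$, the closed span of the vectors $f_{n,j}$. Since $SK_\infty=K_\infty$ and $S|\Ker Q$ is a unilateral shift, $S$ is analytic.

Write $\lambda_k=\log(k+3)$ and let $0<\eta\leq1$. We use $\lesssim$ for inequalities that hold up to an absolute constant. Define
\[
b_0=1,\quad b_{k+1}=b_k+\frac{1}{\lambda_k},\quad\quad k_{i+1}=k_i+\Big\lceil\frac{k_i+1}{\lambda_{k_i}^4}\Big\rceil,\quad\quad\tau_i=\frac{1}{\eta(i+1)} .
\]
Then $a_k=1/\lambda_k$ satisfies (\ref{summable}). Moreover, $b_k\geq(k+1)/\lambda_k$ and $k_{i+1}\leq 2k_i+1$. For $k_i<k\leq k_{i+1}$, we find that
\[
\|v_k\|^2\leq\frac{k_{i+1}-k_i}{b_k^2}\lesssim\frac{1}{(k+1)\lambda_k^2},
\]
so $\sum_k\|v_k\|^2<\infty$. With $k=k_i$ and $l=k_{i+1}$, we have the orthogonal sum
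\[
S^jw_i=\Big(\frac{1}{b_k}-\frac{1}{b_l}\Big)S^je_k-\frac{1}{b_l}\sum_{n=k}^{l-1}f_{n,k-j}.
\]
Hence $\|S^jw_i\|^2\leq(j+1+l-k)/b_k^2\leq3\lambda_k^2/(k+1)$ for $0\leq j\leq2k$. The number of indices $i$ with $2^r\leq k_i+1<2^{r+1}$ is $\lesssim(r+1)^4$. In particular, $i+1\lesssim\lambda_{k_i}^5$. Summing over dyadic blocks we obtain, for every $d\in\mathbb Z$,
\begin{equation}\label{columns}
\sum_{k_i\geq|d|}\frac{\|S^{k_i-d}w_i\|^2}{\tau_i^2}\lesssim\eta^2\sum_{k_i\geq|d|}\frac{\lambda_{k_i}^{12}}{k_i+1}\lesssim\eta^2\frac{\lambda_{|d|}^{16}}{|d|+1}.
\end{equation}
The case $d=0$ shows that $\|w_i\|/\tau_i$ is bounded. By Lemmas \ref{model} and \ref{failure}, the operator $T=T(S,A)$ has all the properties stated in Theorem \ref{main}.

It remains to estimate $T^*T-1=\Gamma^*\Gamma$. Put $\mathcal E_{k_i}=\mathbb C\varepsilon_i$, and $\mathcal E_n=\{0\}$ for all other $n\in\mathbb Z$. Since $A\mathcal E_n\subset K_n$ and $SK_{n+1}\subset K_n$, the space $H(S,A)$ is the orthogonal sum of its subspaces
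\[
H_d=\{(\xi,y);\ \xi_k\in\mathcal E_{d+k}\mbox{ and }y_k\in K_{d+k}\mbox{ for all }k\}\quad\quad(d\in\mathbb Z).
\]
The restriction $\Gamma_d=\Gamma|H_d$ takes its values in $K_d$. Hence $\Gamma^*\Gamma=\bigoplus_d\Gamma_d^*\Gamma_d$.

Let $h=(\xi,y)\in H_d$ and write $\xi_{k_i-d}=c_i\varepsilon_i$ for $k_i\geq d$. Then $\sum|c_i|^2\leq\|h\|^2$. We claim that
\begin{equation}\label{series}
\Gamma_dh=\sum_{k_i\geq d}c_i\,\frac{S^{k_i-d}w_i}{\tau_i}.
\end{equation}
The series converges absolutely by (\ref{columns}), and (\ref{recursion}) gives $y_0=\sum_{k<r}S^kA\xi_k+S^ry_r$. So the vectors $S^ry_r$ converge. Their limit lies in each of the closed subspaces $S^jK$, and hence it is zero. This proves (\ref{series}).

Let $H_d'\subset H_d$ be the subspace on which $c_i=0$ whenever $d\leq k_i<|d|$. By (\ref{columns}) and (\ref{series}),
\[
\|\Gamma|H_d'\|_2^2\lesssim\frac{\lambda_{|d|}^{16}}{|d|+1}.
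\]
For $d\geq0$, we have $H'_d=H_d$. Let $d<0$. Then $H_d'$ has codimension $\lesssim\lambda_{|d|}^5$ in $H_d$. For $h\in H_d$, we have $\xi_k=0$ for $k<|d|$, and thus $y_k=S^{|d|-k}y_{|d|}$ for $0\leq k\leq|d|$. Because $S$ is a $2$-isometry, $\|y_k\|^2$ is a non-negative affine function of $k$ in this range. Therefore
\[
\|h\|^2\geq\sum_{k=1}^{|d|}\Big(1-\frac{k}{|d|}\Big)\|y_0\|^2=\frac{|d|-1}{2}\,\|\Gamma h\|^2 .
\]
Together with $\|\Gamma\|\leq\|S\|+\|A\|\lesssim1$, this gives $\|\Gamma_d\|^2\lesssim1/(|d|+1)$. Adding the contributions of $H'_d$ and $H_d\ominus H'_d$, we arrive at
\[
\tr(\Gamma_d^*\Gamma_d)\lesssim\frac{\lambda_{|d|}^{16}}{|d|+1}\quad\quad(d\in\mathbb Z),
\]
uniformly in $\eta$. Hence, for every $p>1$,
\[
\|T^*T-1\|_p^p\leq\sum_{d\in\mathbb Z}\big(\tr(\Gamma_d^*\Gamma_d)\big)^p<\infty .
\]
For fixed $d$, formula (\ref{series}) shows that $\|\Gamma_d\|_2=O(\eta)$. By dominated convergence, $\|T^*T-1\|_p\to0$ as $\eta\to0$.
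\proofend

Finally we vary the weights of $S$ to prove the converse of Theorem \ref{positive}.

\begin{thm}\label{dichotomy}
For numbers $1<s_1\leq s_2\leq\ldots$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_{k\geq1}1/(ks_k)=\infty$,
\item[(ii)] each expansive operator satisfying {\rm (\ref{growth})} admits a Wold decomposition,
\item[(iii)] each analytic expansive $3$-concave operator satisfying {\rm (\ref{growth})} is generated by its wandering subspace.
\end{enumerate}
\end{thm}

\proof
Theorem \ref{positive} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that the series in (i) converges. We construct an operator that violates (iii).

We first replace $(s_k)$ by a more regular sequence. The numbers $r_k=(s_k^2-1)^{1/2}$ are non-decreasing, and $\sum1/(kr_k)<\infty$ since $s_1>1$. Put
\[
t_k=\min_{1\leq j\leq k}r_j\sqrt{k/j}\quad\quad(k\geq1).
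\]
Then $t_k\leq r_k$, the sequence $(t_k^2/k)$ is non-increasing, and
\[
t_{k+1}=\min\big(t_k\sqrt{1+1/k},\,r_{k+1}\big)\geq t_k .
\]
Since $\sqrt j/r_j\leq\sum_{i=1}^j1/(\sqrt i\,r_i)$, we also have
\begin{equation}\label{regular}
\sum_{k=1}^\infty\frac{1}{kt_k}\leq\sum_{k=1}^\infty\frac{1}{k^{3/2}}\sum_{i=1}^k\frac{1}{\sqrt i\,r_i}\leq3\sum_{i=1}^\infty\frac{1}{ir_i}<\infty .
\end{equation}

For $n\geq0$, define $\delta_n=t_{n+1}^2/(n+1)$ and $\rho_n=(\delta_{n+1}/\delta_n)^{1/2}\leq1$. For $n<0$, put $\delta_n=0$ and $\rho_n=1$. For all $n\in\mathbb Z$, define $\sigma_n\geq0$ by
\[
\sigma_n^2=1+\delta_{n+1}-\rho_n^2\geq\delta_{n+1}.
\]
Then $S^*S-1$ is diagonal with eigenvalue $\delta_n$ at $e_n$ and eigenvalue $0$ at all other basis vectors. By induction on $j\geq 0$, the operator $S^{*j}(S^*S-1)S^j$ is diagonal with eigenvalue $\delta_n$ at $e_n$ for $n\geq j$ and eigenvalue $0$ at all other basis vectors. Thus $\beta_2(S)\leq0$. Summing over $j<k$ gives
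\[
\|S^k\|^2=1+\sup_{n\geq0}\,\min(k,n+1)\frac{t_{n+1}^2}{n+1}\leq1+t_k^2\leq s_k^2 .
\]
By Lemma \ref{model}, every operator $T(S,A)$ is analytic, expansive and $3$-concave, and it satisfies (\ref{growth}).

Take $b_k=((k+1)t_{k+1})^{1/2}$, $k_i=i$ and $\tau_i=1/b_i$. Then $\|v_k\|^2=\tau_k^2$ is summable by (\ref{regular}), and $\|w_i\|\leq(1+\|S\|)\tau_i$ since $(b_k)$ is increasing. Furthermore,
\[
1\geq\frac{\rho_kb_k}{b_{k+1}}=\frac{k+1}{k+2}\Big(\frac{t_{k+2}}{t_{k+1}}\Big)^{1/2}\geq\frac{k+1}{k+2},
\]
and therefore
\[
a_k^2\leq\frac{b_{k+1}^2}{(k+2)^2\,\delta_{k+1}}=\frac{1}{t_{k+2}} .
\]
So (\ref{summable}) also follows from (\ref{regular}). Lemma \ref{failure} now provides an operator $A$ for which $T(S,A)$ is not generated by its wandering subspace.
\proofend

Each operator $T(S,A)$ constructed in this section is analytic, so the map $V$ identifies it with multiplication by $z$ on a Hilbert space of $\ell^2$-valued analytic functions on the unit disc. This space is contractively contained in the $\ell^2$-valued Hardy space and contains all $\ell^2$-valued polynomials. The backward shift acts on it as a contraction whose powers tend strongly to zero. Theorem \ref{main} shows that the polynomials need not be dense in such a space, even if multiplication by $z$ is a $3$-isometry.

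\end{document}
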